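\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=remark]{remark}
\DeclareMathOperator{\MM}{MM}

\title{A Simple Proof of the Fine-Grained Bounds for\\ Multiple Domination in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph with $n$ vertices and $m$ edges, $r$-Multiple $k$-Dominating Set asks for $k$ vertices such that every other vertex is adjacent to at least $r$ of them. For $r\le k-2$, K\"unnemann and Redzic (IPEC 2024) solve this problem in time $(m/n)^r n^{k-r+o(1)}$ if the matrix multiplication exponent $\omega$ is $2$. They also show that a polynomially faster algorithm, at any density $m=\Theta(n^{1+\gamma})$ with $0<\gamma\le1$, would beat exhaustive search for $3$-uniform hypercliques. We give short, self-contained proofs of both statements.
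\begin{itemize}
\item \emph{Algorithm.} We tabulate ordinary domination for sets of $k-r+1$ vertices and then check each candidate solution in constant time. For $r\ge2$ the table is filled by scanning adjacency lists. This takes time $O((m/n)^r n^{k-r})$, with no matrix multiplication and no assumption on $\omega$.
\item \emph{Lower bound.} We turn a hypergraph directly into one sparse graph. The reduction needs no classification of first-order properties, no unbalanced hypothesis, no intermediate vector problem and no forcing gadget.
\end{itemize}
\end{abstract}

\section{Introduction}

Finding $k$ vertices that dominate a graph is a basic example of a problem on which exhaustive search has been difficult to improve. Eisenbrand and Grandoni~\cite{EG04} used fast matrix multiplication to solve it in time $n^{k+o(1)}$ for large constant $k$, which is essentially constant time per candidate. Sparse graphs have fewer candidates worth checking: Fischer, K\"unnemann and Redzic~\cite{FKR24} obtained time $mn^{k-2+o(1)}$ for graphs with $m$ edges, provided that $\omega=2$. K\"unnemann and Redzic~\cite{KR24} then showed that sparsity helps much more when vertices have to be dominated several times. This paper gives a simpler proof of their main result.

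\paragraph{Multiple Domination in Graphs.}
Following Fink and Jacobson~\cite{FJ85}, with the terminology of~\cite{KR24}, call a vertex set $S$ \emph{$r$-multiple dominating} if every vertex outside $S$ is adjacent to $r$ or more members of $S$. The \emph{$r$-Multiple $k$-Dominating Set} problem asks whether such a set exists with $|S|\le k$. The main result of K\"unnemann and Redzic~\cite[Theorems~1 and~2]{KR24} concerns constants $1\le r\le k-2$ and consists of an algorithm and a matching reduction.

Their algorithm takes time $(m/n)^r n^{k-r+o(1)}$ if $\omega=2$. It splits each candidate into two halves, records in the exponent of a monomial how often each half dominates a vertex, and multiplies two rectangular matrices of polynomials. We show that multiplicities need not be recorded, and that matrices can be avoided in every case except ordinary domination.

\begin{restatable}{theorem}{ThmAlg}\label{thm:alg}
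Fix $1\le r\le k-2$. Then $r$-Multiple $k$-Dominating Set can be solved
\begin{enumerate}
\item[(a)] in time $O\big((m/n)^r n^{k-r}\big)$ if $r\ge2$, and
\item[(b)] in time $O\big(\MM(n^{\lceil (k-1)/2\rceil},\,n,\,\frac mn\, n^{\lfloor (k-1)/2\rfloor})\big)$ if $r=1$,
\end{enumerate}
where $\MM(x,y,z)$ is the cost of an $x\times y$ by $y\times z$ matrix product. In both cases the time is at most $(m/n)^r n^{k-r+o(1)}$ if $\omega=2$ or $k$ is sufficiently large.
\end{restatable}

This also implies the refined bound in~\cite[Section~3.1]{KR24}. That bound equals (b) for $r=1$, and for $r\ge2$ it is the cost of a matrix product with $(m/n)^r n^{k-r}$ output entries. Part~(b) goes back to~\cite{EG04,FKR24}. For part~(a) we extend an observation that~\cite{KR24} uses only for $r=k-1$, where the problem is expressed through dominating pairs.

The second half of their result says that time $O((m/n)^r n^{k-r-\varepsilon})$ would refute the $3$-Uniform Hyperclique Hypothesis (see Appendix~\ref{app:hardness}), even if achieved only for $m=\Theta(n^{1+\gamma})$ with one fixed $0<\gamma\le1$. The hypothesis has recently been refuted by algebraic algorithms~\cite{ALPPW26,CIMY26,F26}. The content of the statement therefore lies in the reduction, which transfers any speed-up for domination to hypercliques. We prove it in this stronger form and make no use of the refutations.

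\begin{restatable}{theorem}{ThmLB}\label{thm:lb}
Fix integers $r\ge1$ and $2\le h\le k-r+1$, a real $0<\gamma\le1$ and an integer $b\ge h/\gamma$, and put $K=r\lfloor\gamma b\rfloor+(k-r)b$. From an $h$-uniform hypergraph $H$ on $q$ vertices one can construct, in time $O(m)$, a graph with $n=\Theta(q^b)$ vertices and $m=\Theta(n^{1+\gamma})$ edges that has an $r$-multiple dominating set of size at most $k$ if and only if $H$ has a $K$-hyperclique.

Consequently, for $r\le k-2$ and $0<\varepsilon\le1$, an $O((m/n)^r n^{k-r-\varepsilon})$-time algorithm for graphs of this density detects $K$-hypercliques in time $O(q^{K+r-\varepsilon b})$.
\end{restatable}

Taking $h=3$ and $b>r/\varepsilon$ gives~\cite[Theorem~2]{KR24}; assuming $\varepsilon\le1$ loses nothing.

The proof in~\cite{KR24} has four stages. It passes to an unbalanced version of the hypothesis, invokes the classification of first-order properties by Bringmann, Fischer and K\"unnemann~\cite{BFK19}, deduces the hardness of an $r$-multiple variant of Orthogonal Vectors, and encodes that problem in a graph. The last stage includes a gadget that forces a solution to pick one vertex from each of $k$ classes. Our proof is a single construction. The vertices that test for non-edges of $H$ already force one pick per class, so the gadget disappears as well.

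Several ingredients of the construction are borrowed. Grouping clique vertices into blocks is due to Ne\v{s}et\v{r}il and Poljak~\cite{NP85}, and blocks of unequal size are used in~\cite{KR24} for $r=k-1$. Testing each non-edge separately is the idea behind the hyperclique reductions in~\cite{ABDN18,BFK19}. From~\cite{KR24} we take the ideas of giving each test $r-1$ neighbours for free and of letting $r$ small classes dominate all classes.

We know of no other proof of the algorithmic bound or of the reduction. The follow-up papers~\cite{DKR25,FKR26} study dominating patterns and partial domination. We do not revisit the separate results of~\cite{KR24} on dominating patterns or their algorithm for $r=k-1$.

\section{Preliminaries}

Write $[k]=\{1,\dots,k\}$. In a graph $G=(V,E)$, the set of neighbours of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. For a set or tuple $T$ of vertices, let $N[T]=\bigcup_{v\in T}N[v]$, and let
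\[
u(T)=|V\setminus N[T]|
\]
be the number of vertices that $T$ leaves undominated. A \emph{$K$-hyperclique} in an $h$-uniform hypergraph is a set of $K$ vertices all of whose $h$-element subsets are edges.

We work on a word RAM, and a graph is given by $n$, $m$ and its adjacency lists. All parameters other than $n$, $m$ and $q$ are constants. As usual when a density is prescribed, we take $n^\gamma$ to be computable up to a constant factor.

We may assume $n\ge2k$. Supersets of $r$-multiple dominating sets are again $r$-multiple dominating, so it suffices to look for one of size exactly $k$, which we call a \emph{solution}. Every vertex outside a solution has an edge into it. Hence we reject if $m<n-k$, and from now on $m/n\ge1/2$.

The only outside result we use is Coppersmith's bound $\MM(t,t^{0.17},t)=t^{2+o(1)}$~\cite{Cop82}. It is needed only for $r=1$, to replace the assumption $\omega=2$ by the assumption that $k$ is large.

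\section{\texorpdfstring{$r$-Multiple $k$-Dominating Set}{r-Multiple k-Dominating Set}}

We prove Theorem~\ref{thm:alg} in Section~\ref{sec:alg} and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}. The two proofs are independent.

\subsection{Algorithms}\label{sec:alg}

The folklore rule of branching on the neighbours of a low-degree vertex limits the number of candidates.

\begin{lemma}\label{lem:U}
In linear time one can find a set $U$ of $O(m/n)$ vertices that contains at least $r$ vertices of every solution.
\end{lemma}
\begin{proof}
Take $k+1$ vertices of smallest degree and let $U$ be the union of their neighbourhoods. Each of them has degree at most $2m/(n-k)=O(m/n)$. Any solution omits one of them, and so contains $r$ of its neighbours.
\end{proof}

Next we express multiple domination through ordinary domination by smaller sets.

\begin{observation}\label{obs:local}
A set $S$ of $k$ vertices is a solution if and only if $u(T)=|S\setminus N[T]|$ for every $T\subseteq S$ of size $k-r+1$.
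\end{observation}
\begin{proof}
The equation says that every vertex outside $S$ has a neighbour in $T$. A vertex has a neighbour in every such $T$ exactly when it has at most $k-r$ non-neighbours in $S$, that is, at least $r$ neighbours.
\end{proof}

\ThmAlg*
\begin{proof}
Compute $U$ and the adjacency matrix in time $O(n^2)$, which is within the bound since $k-r\ge2$. Enumerate the $O((m/n)^r n^{k-r})$ sets $S$ of size $k$ that have at least $r$ vertices in $U$. By Lemma~\ref{lem:U}, these include all solutions. Every subset of $S$ of size $k-r+1$ meets $U$. So, given a table of the values
\[
u(T),\qquad T\in U\times V^{k-r},
\]
Observation~\ref{obs:local} decides in constant time whether $S$ is a solution. It remains to fill the table.

\medskip\noindent\textbf{Case $r\ge2$.}
For each $P\in U\times V^{k-r-1}$, mark and count the vertices outside $N[P]$. For $x\in V$, the entry for $T=(P,x)$ is $u(P)$ minus the number of marked vertices in $N[x]$. One pass over the adjacency lists thus gives the entries for all $x$, in time $O(m)$ per $P$. The total is
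\[
O\big((m/n)\,n^{k-r-1}\cdot m\big)=O\big((m/n)^2n^{k-r}\big)\le O\big((m/n)^r n^{k-r}\big).
\]

\noindent\textbf{Case $r=1$.}
For $P\in V^{\lceil(k-1)/2\rceil}$, $P'\in U\times V^{\lfloor(k-1)/2\rfloor}$ and $v\in V$, let $A[P,v]$ and $B[v,P']$ be the indicators of $v\notin N[P]$ and $v\notin N[P']$. Then $(AB)[P,P']$ is the table entry for $T=(P',P)$. The cost of this product covers the enumeration, which proves (b). Finally, cut the product into $t\times n$ by $n\times t$ products, where $t=n$ if $\omega=2$, and otherwise $t=n^6$ for $k\ge13$. Both outer dimensions in (b) are $\Omega(t)$, and each small product costs $t^{2+o(1)}$. The total is $(m/n)\,n^{k-1+o(1)}$.
\end{proof}

\subsection{Lower Bound}\label{sec:lb}

Let $r\ge1$ and $2\le h\le k-r+1$, so that $r<k$. Let $H$ be an $h$-uniform hypergraph on a set $W$ of $q$ vertices, where we may assume $q>k$. Partition $[K]$ into blocks $B_1,\dots,B_k$, each of size at least $h$.

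Call a map $f\colon I\to W$ \emph{bad} if $I$ is an $h$-element subset of $[K]$ and $f(I)$ is not an edge of $H$. In particular, every non-injective map on such an $I$ is bad. Therefore $H$ has a $K$-hyperclique if and only if some map $z\colon[K]\to W$ extends no bad map.

The graph $G$ has two kinds of vertices.
\begin{itemize}
\item The \emph{choices} form classes $X_1,\dots,X_k$, where $X_i$ is the set of all maps $B_i\to W$. Every choice in $X_1\cup\dots\cup X_r$ is adjacent to all other choices. Further edges between choices may be added at will.
\item The \emph{tests} are all pairs $(f,Q)$, where $f$ is a bad map and $Q\subseteq[k]$ indexes $r-1$ blocks that are disjoint from the domain of $f$. The neighbours of $(f,Q)$ are exactly the choices in $\bigcup_{i\in Q}X_i$ and the choices that differ from $f$ at a position where both are defined.
\end{itemize}
Every bad map occurs in some test, since its domain misses at least $k-h\ge r-1$ blocks.

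\begin{lemma}\label{lem:reduction}
$G$ has a solution if and only if $H$ has a $K$-hyperclique.
\end{lemma}
\begin{proof}
A \emph{transversal} is a set $S=\{x_1,\dots,x_k\}$ with $x_i\in X_i$ for all $i$. Transversals correspond bijectively to maps $z\colon[K]\to W$, through $z|_{B_i}=x_i$. Every choice outside $S$ is adjacent to $x_1,\dots,x_r$. A test $(f,Q)$ is adjacent to the $r-1$ vertices $x_i$ with $i\in Q$, and it has a further neighbour in $S$ exactly when $z$ does not extend $f$. Thus a transversal is a solution if and only if $z$ extends no bad map.

It remains to show that every solution $S$ is a transversal. Put $s_i=|S\cap X_i|$, let $R\subseteq[k]$ index $r$ smallest of these numbers, and pick $j\in R$. The constant maps $f$ on an $h$-element subset of $B_j$ are bad. They give $q>k$ tests $(f,R\setminus\{j\})$, all of whose neighbours lie in $\bigcup_{i\in R}X_i$. One of these tests is outside $S$, so
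\[
\sum_{i\in R}s_i\ge r .
\]
Hence the $r$ smallest of the $s_i$ have average at least $1$, while all $k$ of them have average at most $1$. Since $r<k$, the first average is strictly below the second unless all $s_i$ are equal. So $s_1=\dots=s_k=1$.
\end{proof}

\ThmLB*
\begin{proof}
Let $a=\lfloor\gamma b\rfloor$, so that $h\le a\le b$. Give $B_1,\dots,B_r$ size $a$ and the other blocks size $b$. There are $\Theta(q^b)$ choices and $O(q^h)$ tests, so $n=\Theta(q^b)$. Every prescribed edge has an endpoint that is a test or lies in $X_1\cup\dots\cup X_r$. There are $O(q^a)\le O(n^\gamma)$ such vertices, so these edges number $O(n^{1+\gamma})$ and can be listed in that time. Adding $\Theta(n^{1+\gamma})$ edges inside $X_k$, which has $\Theta(n)$ vertices, makes $m=\Theta(n^{1+\gamma})$. Lemma~\ref{lem:reduction} gives the equivalence.

For the consequence, $\gamma b<a+1$ yields
\[
(m/n)^r n^{k-r-\varepsilon}=\Theta\big(q^{r\gamma b+(k-r)b-\varepsilon b}\big)\le O\big(q^{K+r-\varepsilon b}\big).
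\]
This also covers the construction time $O(m)$, because $r\ge1$ and $k-r-\varepsilon\ge1$.
\end{proof}

\begin{remark}
As in~\cite{KR24}, both theorems carry over to $r$-tuple domination, which requires $|N[v]\cap S|\ge r$ also for $v\in S$. The algorithm checks this extra condition in constant time per candidate. The reduction is unchanged, since $x_1,\dots,x_r$ lie in the closed neighbourhood of every choice.
\end{remark}

\appendix
\section{Hardness Assumptions}\label{app:hardness}

For $h\ge3$, the $h$-Uniform Hyperclique Hypothesis~\cite{LVW18}, in the form used in~\cite{KR24}, asserts that $K$-hypercliques in $h$-uniform hypergraphs on $q$ vertices cannot be detected in time $O(q^{K-\delta})$ for any constants $K>h$ and $\delta>0$. A single value of $K$ suffices to contradict it, and Theorem~\ref{thm:lb} supplies one as soon as $b>r/\varepsilon$.

The speed-up in fact transfers to every large clique size $K_0$. The values of $K$ for consecutive $b$ differ by at most $k$, so some $b$ gives $K_0\le K\le K_0+k$. Since $K\le kb$, we have $b\ge K_0/k$. Add $K-K_0$ vertices to the hypergraph, together with all $h$-element sets that contain a new vertex as edges. The result has a $K$-hyperclique exactly when the original has a $K_0$-hyperclique. The algorithm assumed in Theorem~\ref{thm:lb} therefore detects $K_0$-hypercliques in time $O(q^{(1-\varepsilon/k)K_0+2k})$.

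\end{document}
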